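\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\st}{\preceq_{\operatorname{st}}}
\newcommand{\hr}{\preceq_{\operatorname{hr}}}
\newcommand{\eqd}{\overset{\mathrm{d}}{=}}

\begin{document}

\title[A short proof for the inverse first-passage time problem]{A short proof of existence and uniqueness\\ for the inverse first-passage time problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60G07, 60G40; 60J25, 60E15}
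\keywords{inverse first-passage time problem, quasi-left-continuity, barrier, comparison principle}

\begin{abstract}
We give short, self-contained proofs of the existence theorem, the uniqueness theorem and the comparison principle of Klump and Savov for the inverse first-passage time problem. A solution is read off from the last times at which discrete approximations lie below rational levels, so that no notion of convergence for boundaries is needed. Uniqueness is obtained by an argument of Loynes, without approximation and without the Markov property. The same argument shows that the key hypothesis of the existence theorem is also necessary.
\end{abstract}
\maketitle

\section{Introduction}

Let $(X_t)_{t\geq 0}$ be a real-valued stochastic process and let $\xi$ be a random variable with values in $(0,\infty)$. In the inverse first-passage time problem one looks for a function $b:[0,\infty]\to[-\infty,\infty]$ for which
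\begin{equation*}
\tau_b \coloneqq \inf\{t>0 : X_t\geq b(t)\}
\end{equation*}
is distributed like $\xi$. One also wants to know to what extent $b$ is determined by this requirement, and how it depends on the data.

The problem grew out of a question of Shiryaev about Brownian motion. Dudley and Gutmann \cite{DG} constructed stopping times with a prescribed law, and Anulova \cite{Anu} showed that for reflected Brownian motion they can be taken to be first-passage times. Diffusions were treated in \cite{CCCS} by means of a free boundary problem, for $\xi$ without atoms. For general $\xi$, uniqueness in the Brownian setting was proved by optimal stopping in \cite{EJ}, within a theory of distribution-constrained stopping in \cite{BEES}, and by stochastic ordering in \cite{KK}. Klump and Savov \cite{KS} then proved an existence theorem for quasi-left-continuous processes, which may jump and need not be Markovian. For order-preserving Markov processes they added a uniqueness theorem and a comparison principle. The purpose of this paper is to prove these three theorems more simply. No result of \cite{KS} is used.

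Let us describe the method and its sources. Like \cite{KS}, we start from Anulova's solution of the problem on a time grid, pass to a subsequence, and enclose the discrete passage times asymptotically between the times of reaching and of exceeding a limit boundary. The difference lies in the passage to the limit. In \cite{KS} it rests on the compactness of the set of boundaries under $\Gamma$-convergence and on a continuity theorem for $b\mapsto\tau_b$. The latter takes nine lemmas, among them a countability theorem for the one-sided discontinuities of arbitrary functions. Here we only keep track, for rational $q$ and $r$, of the \emph{last time up to $q$ at which the discrete boundary is at most $r$}. The limits of these numbers define the solution by a one-line formula. They also form a countable set of deterministic times at which all strict crossings can be detected, and this removes the difficulty caused by jumps. Countable sets of test times of a different kind appear in \cite{CCCS,EJ}. The way in which quasi-left-continuity is applied in Lemma~\ref{lem:lower} is taken from \cite{KS}.

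For uniqueness we use the argument by which Loynes \cite{Loy} proved the uniqueness of Root's embedding \cite{Root}, with the roles of time and space exchanged. We claim no novelty for this idea, and for Brownian motion the resulting almost sure uniqueness of $\tau_b$ is stated in \cite[Corollary~1.1]{BEES}. Our point is that the argument needs only right-continuous paths and replaces the whole approximation scheme used for uniqueness in \cite{KS}. For the comparison principle we keep the discrete induction of \cite{KK,KS}, and only the limit is taken differently.

Besides being shorter, the proofs give some additional information.
\begin{itemize}
\item Uniqueness requires neither the Markov property nor order preservation nor quasi-left-continuity (Theorem~\ref{thm:uniqueness}).
\item If reaching and exceeding a boundary can happen at different times, then $\xi$ still lies stochastically between these two times for a suitable boundary (Proposition~\ref{prop:sandwich}).
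\item The two times must agree for all boundaries if the problem is to be solvable for every $\xi$ (Proposition~\ref{prop:necessity}).
\end{itemize}

Section~\ref{s:results} contains the statements. Existence, uniqueness and the comparison principle are proved in Sections~\ref{s:existence}, \ref{s:uniqueness} and~\ref{s:comparison}, respectively. In \cite{KS} the hypotheses are moreover verified for classes of L\'evy processes and diffusions. That verification is a separate matter, which we do not revisit.

\section{Main results}\label{s:results}

Throughout, $X=(X_t)_{t\geq0}$ is a real-valued adapted process on a filtered probability space $(\Omega,\mathcal F,(\mathcal F_t)_{t\geq0},\Pr)$ that satisfies the usual conditions. By $\xi>0$ we mean a random variable with values in $(0,\infty)$. We set $\inf\emptyset=\infty$ and $\sup\emptyset=-\infty$.

\begin{definition}
A \emph{boundary function} is a lower semicontinuous map $b:[0,\infty]\to[-\infty,\infty]$. Its \emph{strict passage time} is
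\begin{equation*}
\tau_b' \coloneqq \inf\{t>0 : X_t>b(t)\}.
\end{equation*}
\end{definition}

Clearly $\tau_b\leq\tau_b'$. If the paths of $X$ are a.s.\ right-continuous, both times are measurable by the d\'ebut theorem. The conditions for existence, labelled as in \cite{KS}, are the following.
\begin{enumerate}[label=(E\arabic*)]
\item\label{E1} For each $t>0$ the law of $X_t$ has no atoms.
\item\label{E2} The paths of $X$ are a.s.\ right-continuous, and $X$ is quasi-left-continuous: if stopping times $T_1\leq T_2\leq\dots$ have limit $T$, then $X_{T_k}\to X_T$ a.s.\ on $\{T<\infty\}$.
\item\label{E3} Every boundary function $b$ satisfies $\tau_b=\tau_b'$ a.s.
\end{enumerate}

\begin{theorem}[Existence]\label{thm:existence}
Under \ref{E1}, \ref{E2} and \ref{E3}, every $\xi>0$ admits a boundary function $b$ with $\tau_b\eqd\xi$.
\end{theorem}

For probability measures on $\R$ we write $\mu_1\st\mu_2$ if $\mu_1((-\infty,x])\geq\mu_2((-\infty,x])$ for all $x\in\R$. We put $t^\xi\coloneqq\sup\{t>0:\Pr(\xi>t)>0\}$. The remaining conditions of \cite{KS} concern a process with values in an interval $E$, whose closure in $[-\infty,\infty]$ is denoted by $\overline E$.
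\begin{enumerate}[label=(U\arabic*)]
\item\label{U1} $X$ is a time-homogeneous Markov process on $E$ with respect to $(\mathcal F_t)_{t\geq0}$ and a family $(\Pr_x)_{x\in E}$. We write $\Pr_\mu\coloneqq\int_E\Pr_x\,\mu(\mathrm dx)$.
\item\label{U2} If $\mu_1\st\mu_2$ are probability measures on $E$, then $\Pr_{\mu_1}(X_t\in\cdot\,)\st\Pr_{\mu_2}(X_t\in\cdot\,)$ for all $t>0$.
\item\label{U3} The set $I^\xi\subseteq(0,t^\xi)$ is such that each $\overline E$-valued boundary function $b$ with $\tau_b\eqd\xi$ satisfies
\begin{equation*}
b(t)=\sup\supp\Pr(X_t\in\cdot\mid\tau_b>t),\qquad t\in I^\xi.
\end{equation*}
\end{enumerate}

\begin{theorem}[Uniqueness]\label{thm:uniqueness}
Let $X$ have a.s.\ right-continuous paths and let $\xi>0$. If $b$ and $c$ are boundary functions with $\tau_b\eqd\tau_c\eqd\xi$, then $\tau_b=\tau_c$ a.s. If in addition \ref{U3} holds and $b,c$ take values in $\overline E$, then $b=c$ on $I^\xi$.
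\end{theorem}

\begin{remark}
The uniqueness theorem of \cite{KS} is the second assertion for $\Pr=\Pr_\mu$, under the further hypotheses \ref{E1}--\ref{E3}, \ref{U1} and \ref{U2}.
\end{remark}

\begin{definition}
For $\xi_1,\xi_2>0$ the \emph{hazard rate order} $\xi_1\hr\xi_2$ means that
\begin{equation}\label{eq:hr}
\Pr(\xi_1>t)\,\Pr(\xi_2>s)\leq\Pr(\xi_1>s)\,\Pr(\xi_2>t),\qquad 0\leq s\leq t.
\end{equation}
\end{definition}

\begin{theorem}[Comparison principle]\label{thm:comparison}
Assume \ref{U1} and \ref{U2}. Let $\mu_1\st\mu_2$ be probability measures on $E$ such that \ref{E1}--\ref{E3} hold under both $\Pr_{\mu_1}$ and $\Pr_{\mu_2}$, and let $\xi_1\hr\xi_2$. Then there are boundary functions $b^1\leq b^2$ such that $\tau_{b^i}\eqd\xi_i$ under $\Pr_{\mu_i}$ for $i=1,2$.
\end{theorem}

\begin{remark}
Condition \eqref{eq:hr} says that $\Pr(\xi_1>t)/\Pr(\xi_2>t)$ is non-increasing on $[0,t^{\xi_2})$ and that $t^{\xi_1}\leq t^{\xi_2}$. In the arXiv version of \cite{KS} the first property serves as the definition, and the second is used in the proof. The second follows from the first unless $\xi_2$ has an atom at $t^{\xi_2}$. It cannot be omitted, as $\xi_1\equiv2$, $\xi_2\equiv1$, $\mu_1=\mu_2$ shows.
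\end{remark}

The last statement is a complement and is not needed for the three theorems.

\begin{proposition}\label{prop:necessity}
Assume \ref{E2}. Then \ref{E3} holds if and only if every $\xi>0$ admits a boundary function $b$ with $\tau_b\eqd\xi$.
\end{proposition}

\section{Existence: Proof of Theorem~\ref{thm:existence}}\label{s:existence}

Each of the three conditions has one task. Condition \ref{E1} lets us solve the problem on a grid and write down a candidate $b$. Condition \ref{E2} places $\xi$ stochastically between $\tau_b$ and $\tau_b'$. Condition \ref{E3} closes the gap and enters only in the last line. We assume \ref{E1} and \ref{E2} throughout this section.

We begin with the discretization of \cite{Anu}. For $n\in\N$ let $G_n\coloneqq\{1/n,2/n,\dots\}$. Successively for $k=1,2,\dots$ let $b_n(k/n)$ be the smallest $x\in[-\infty,\infty]$ with
\begin{equation}\label{eq:quantile}
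\Pr\bigl(X_{j/n}<b_n(j/n)\text{ for }1\leq j<k,\ X_{k/n}<x\bigr)=\Pr(\xi>k/n).
\end{equation}
It exists because, by \ref{E1} and the previous step, the left-hand side increases continuously in $x$ from $0$ to $\Pr(\xi>(k-1)/n)$. The stopping time
\begin{equation*}
\tau_n\coloneqq\inf\{t\in G_n:X_t\geq b_n(t)\}
\end{equation*}
then satisfies $\Pr(\tau_n>k/n)=\Pr(\xi>k/n)$ for all $k$, that is,
\begin{equation}\label{eq:law}
\tau_n\eqd\lceil n\xi\rceil/n\in[\xi,\xi+1/n).
\end{equation}

Let $Q$ be the set of pairs $(q,r)$ of rational numbers with $q>0$. For $(q,r)\in Q$ put
\begin{equation}\label{eq:last}
d_n(q,r)\coloneqq\max\bigl(\{0\}\cup\{t\in G_n:t\leq q,\ b_n(t)\leq r\}\bigr).
\end{equation}
Every real sequence has a monotone subsequence. By a diagonal argument there is thus an infinite set $N\subseteq\N$ such that
\begin{equation}\label{eq:monotone}
(d_n(q,r))_{n\in N}\text{ is eventually monotone for each }(q,r)\in Q.
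\end{equation}
Fix any such $N$. For the rest of this section $n$ runs through $N$. Let $d(q,r)\coloneqq\lim_n d_n(q,r)\in[0,q]$ and define
\begin{equation}\label{eq:b}
b(t)\coloneqq\sup\{r:(q,r)\in Q,\ d(q,r)<t<q\},\qquad t\in[0,\infty].
\end{equation}
Each set $\{b>x\}$ is a union of open intervals, so $b$ is a boundary function.

\begin{proposition}\label{prop:sandwich}
Under \ref{E1} and \ref{E2} the boundary function \eqref{eq:b} satisfies
\begin{equation*}
\Pr(\tau_b'\leq t)\leq\Pr(\xi\leq t)\leq\Pr(\tau_b\leq t),\qquad t\geq0.
\end{equation*}
\end{proposition}

We prepare the proof with one lemma for each inequality.

\begin{lemma}\label{lem:upper}
Almost surely, $\limsup_n\tau_n\leq\tau_b'$.
\end{lemma}

\begin{proof}
The times $d_n(q,r)$ are deterministic and eventually monotone. Hence \ref{E2} gives $X_{d_n(q,r)}\to X_{d(q,r)}$ a.s., by right-continuity if they decrease and by quasi-left-continuity if they increase. Fix a right-continuous path for which this convergence holds for all $(q,r)$ in the countable set $Q$.

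Let $t>0$ satisfy $X_t>b(t)$. Choose a rational $r$ with $b(t)<r<X_t$, and let $q>t$ be a rational so close to $t$ that $X>r$ on $[t,q]$. Since $r>b(t)$, definition \eqref{eq:b} rules out $d(q,r)<t$. So $d(q,r)\in[t,q]$, and therefore $X_{d(q,r)}>r$. For all large $n$ it follows that $d_n(q,r)>0$, so that $d_n(q,r)\in G_n$, and that
\begin{equation*}
X_{d_n(q,r)}>r\geq b_n(d_n(q,r)).
\end{equation*}
Thus $\limsup_n\tau_n\leq q$. Now let $q\searrow t$ and take the infimum over $t$.
\end{proof}

\begin{lemma}\label{lem:lower}
Let $s>0$. Put $\tau_n^s\coloneqq\tau_n$ if $\tau_n>s$, and $\tau_n^s\coloneqq\infty$ otherwise. Then, almost surely, $\tau_b\leq\liminf_n\tau_n^s$.
\end{lemma}

\begin{proof}
The $\tau_n^s$ are stopping times. As the filtration is right-continuous, so are $T_k\coloneqq\inf_{n\geq k}\tau_n^s$, and these increase to $T\coloneqq\liminf_n\tau_n^s\geq s$. By \ref{E2} it suffices to consider a right-continuous path with $T<\infty$ and $X_{T_k}\to X_T$.

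Let $(q,r)\in Q$ satisfy $d(q,r)<T<q$, and let $k$ be so large that $d_n(q,r)<T_k$ for all $n\geq k$. If $n\geq k$ and $\tau_n^s<q$, then $\tau_n^s=\tau_n$ is a point of $G_n$ in the interval $(d_n(q,r),q)$, and so \eqref{eq:last} gives
\begin{equation*}
X_{\tau_n}\geq b_n(\tau_n)>r.
\end{equation*}
Since $T_k<q$, the infimum of these times $\tau_n$ is $T_k$, and right-continuity yields $X_{T_k}\geq r$. Letting $k\to\infty$ we get $X_T\geq r$. By \eqref{eq:b} this proves $X_T\geq b(T)$. As $T>0$, we conclude that $\tau_b\leq T$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sandwich}]
Let $u>t$ and $s>0$. The two lemmas, Fatou's lemma and \eqref{eq:law} give
\begin{align*}
\Pr(\tau_b'\leq t)&\leq\Pr(\tau_n\leq u\text{ for all large }n)\leq\liminf_n\Pr(\tau_n\leq u)\leq\Pr(\xi\leq u),\\
\Pr(\tau_b\leq u)&\geq\Pr(s<\tau_n\leq u\text{ for infinitely many }n)\\
&\geq\limsup_n\Pr(s<\tau_n\leq u)\geq\Pr(s<\xi\leq t).
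\end{align*}
Let $u\searrow t$ and $s\searrow0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
By \ref{E3} the outer terms in Proposition~\ref{prop:sandwich} are equal. Hence $\tau_b\eqd\xi$.
\end{proof}

\section{Uniqueness: Proof of Theorem~\ref{thm:uniqueness}}\label{s:uniqueness}

In this section $X$ has a.s.\ right-continuous paths. This alone will determine the first-passage time, and \ref{U3} serves only to recover the boundary from it. Right-continuity is used as follows. For a boundary function $b$, the set $\{t\geq0:X_t\geq b(t)\}$ contains the limits of its non-increasing sequences, because $b$ is lower semicontinuous. Hence, almost surely,
\begin{equation}\label{eq:hit}
X_{\tau_b}\geq b(\tau_b)\ \text{ if }\tau_b<\infty,\qquad X_{\tau_b'}\geq b(\tau_b')\ \text{ if }\tau_b'<\infty.
\end{equation}
Following the idea of \cite{Loy}, we split the time axis according to which of two boundaries is the lower one.

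\begin{lemma}\label{lem:loynes}
Let $b$ and $c$ be boundary functions. Let $\eta$ be a random variable on $\Omega$ such that a.s.\ $0<\eta<\infty$, $\eta\leq\tau_b'$ and $X_\eta\geq b(\eta)$. If $\tau_c\eqd\eta$, then $\tau_c=\eta$ a.s.
\end{lemma}

\begin{proof}
Fix $t>0$ and split $(0,t]$ into the Borel sets
\begin{equation*}
A\coloneqq\{s\in(0,t]:c(s)\leq b(s)\},\qquad B\coloneqq\{s\in(0,t]:c(s)>b(s)\}.
\end{equation*}
The following holds almost surely. If $\eta\in A$, then $X_\eta\geq b(\eta)\geq c(\eta)$, so $\tau_c\leq\eta$. If $\tau_c\in B$, then $X_{\tau_c}\geq c(\tau_c)>b(\tau_c)$ by \eqref{eq:hit}, so $\eta\leq\tau_b'\leq\tau_c$. Consequently the positive time $\sigma\coloneqq\min(\eta,\tau_c)$ equals $\tau_c$ when it lies in $A$, and equals $\eta$ when it lies in $B$. Using $\tau_c\eqd\eta$ we obtain
\begin{equation*}
\Pr(\sigma\leq t)\leq\Pr(\tau_c\in A)+\Pr(\eta\in B)=\Pr(\eta\leq t)=\Pr(\tau_c\leq t).
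\end{equation*}
But $\{\sigma\leq t\}$ is the union of $\{\eta\leq t\}$ and $\{\tau_c\leq t\}$, so these two events differ by a null set. Applying this to all rational $t>0$ gives $\tau_c=\eta$ a.s.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniqueness}]
By \eqref{eq:hit}, Lemma~\ref{lem:loynes} applies to $\eta=\tau_b$ and gives $\tau_b=\tau_c$ a.s. So the laws $\Pr(X_t\in\cdot\mid\tau_b>t)$ and $\Pr(X_t\in\cdot\mid\tau_c>t)$ are the same for $t\in(0,t^\xi)$, and \ref{U3} yields $b=c$ on $I^\xi$.
\end{proof}

To see that \ref{E3} is necessary we apply the lemma to a random choice between two stopping times, a device familiar from uniqueness proofs for optimal Skorokhod embeddings, cf.\ \cite{BCH}.

\begin{proof}[Proof of Proposition~\ref{prop:necessity}]
Assume \ref{E3}. For the boundary function that equals $x\in\R$ at one time $t>0$ and $\infty$ elsewhere, this condition reads $\Pr(X_t=x)=0$. So \ref{E1} holds and Theorem~\ref{thm:existence} applies.

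Conversely, suppose that every $\xi>0$ admits a solution, and let $b$ be a boundary function. For rationals $0<p<q$ let $\beta$ be the boundary function equal to $\infty$ on $[0,p)$, to $b$ on $[p,q)$ and to $-\infty$ on $[q,\infty]$. Then $\tau_\beta,\tau_\beta'\in[p,q]$. Enlarge the probability space by an independent fair coin, and let $\eta$ be $\tau_\beta$ or $\tau_\beta'$ according to its outcome. By assumption $\tau_c\eqd\eta$ for some boundary function $c$. By \eqref{eq:hit} and Lemma~\ref{lem:loynes}, applied to $\beta$ and $c$, we have $\tau_c=\eta$ a.s. Since $\tau_c$ does not depend on the coin, $\tau_\beta=\tau_c=\tau_\beta'$ a.s.

On $\{\tau_b<\tau_b'\}$ there is $t\in(0,\tau_b')$ with $X_t\geq b(t)$, and for rationals $0<p<t<q$ we get $\tau_\beta\leq t<\min(\tau_b',q)\leq\tau_\beta'$. So this event is covered by countably many null sets.
\end{proof}

\section{Comparison principle: Proof of Theorem~\ref{thm:comparison}}\label{s:comparison}

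Conditions \ref{U1} and \ref{U2} order the discrete boundaries, by the induction of \cite{KK,KS}. The order passes to the limit because \eqref{eq:last} and \eqref{eq:b} are monotone operations.

\begin{proof}[Proof of Theorem~\ref{thm:comparison}]
Carry out the construction of Section~\ref{s:existence} for $\Pr_{\mu_i}$ and $\xi_i$, and mark the resulting objects by a superscript $i$. We first fix $n$ and show that $b_n^1\leq b_n^2$ on $G_n$.

If $\Pr(\xi_1>k/n)=0$, then $b_n^1(k/n)=-\infty$. So we only consider those $k\geq1$ for which $\Pr(\xi_1>k/n)>0$. For these, \eqref{eq:hr} gives $\Pr(\xi_2>k/n)>0$ and $0<\alpha_k^1\leq\alpha_k^2$, where
\begin{equation*}
\alpha_k^i\coloneqq\frac{\Pr(\xi_i>k/n)}{\Pr(\xi_i>(k-1)/n)}.
\end{equation*}
Put $\nu_0^i\coloneqq\mu_i$ and $\nu_k^i\coloneqq\Pr_{\mu_i}(X_{k/n}\in\cdot\mid\tau_n^i>k/n)$. By \ref{U1},
\begin{equation*}
H_k^i(x)\coloneqq\Pr_{\mu_i}\bigl(X_{k/n}\leq x\mid\tau_n^i>(k-1)/n\bigr)=\Pr_{\nu_{k-1}^i}(X_{1/n}\leq x).
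\end{equation*}
This function is continuous on $[-\infty,\infty]$ by \ref{E1}, so \eqref{eq:quantile} gives
\begin{equation*}
b_n^i(k/n)=\min\Bigl\{x\in[-\infty,\infty]:\frac{H_k^i(x)}{\alpha_k^i}\geq1\Bigr\},\qquad
\nu_k^i((-\infty,x])=\min\Bigl(1,\frac{H_k^i(x)}{\alpha_k^i}\Bigr).
\end{equation*}
If $\nu_{k-1}^1\st\nu_{k-1}^2$, then $H_k^1\geq H_k^2$ by \ref{U2}, and hence $H_k^1/\alpha_k^1\geq H_k^2/\alpha_k^2$. The last display then shows that $b_n^1(k/n)\leq b_n^2(k/n)$ and $\nu_k^1\st\nu_k^2$. As $\mu_1\st\mu_2$, induction yields $b_n^1\leq b_n^2$.

By \eqref{eq:last} it follows that $d_n^1\geq d_n^2$ on $Q$. Choose one set $N$ for which \eqref{eq:monotone} holds for both $i=1$ and $i=2$. Then $d^1\geq d^2$, and \eqref{eq:b} gives $b^1\leq b^2$ on $[0,\infty]$. Finally, $\tau_{b^i}\eqd\xi_i$ under $\Pr_{\mu_i}$ by Proposition~\ref{prop:sandwich} and \ref{E3}.
\end{proof}

\end{document}
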